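# Fischer Servi Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intuitionistic modal logic IK reads box and diamond as quantifiers over accessible worlds. Simpson's natural deduction system turns its proofs into lambda terms that mention worlds by name. Unlike the weaker constructive modal logics, IK has had no matching class of categories. In this article, we supply one. We define Fischer Servi categories by seven equations that mention no worlds, and prove that Simpson's proofs modulo βη form the free such category. Every small Fischer Servi category embeds fully and faithfully in a model of first-order logic, where its modalities become quantifiers. Both results extend to IT, IKB, IK4, IS4 and IS5. We also show that the standard translation of IK into first-order logic is a bijection on proofs. All results include disjunction and falsity.

## 1 Introduction

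The Curry–Howard–Lambek correspondence identifies the proofs of a logic with the terms of a lambda calculus and with the morphisms of a free category. In intuitionistic modal logic, it has been developed for the *constructive* logics CK and CS4 [3, 4, 5], and for logics in which the box has a left adjoint [6].

The logic IK of Fischer Servi [7], Plotkin and Stirling [15] and Simpson [20] arises differently. Its theorems are the formulas that become provable in intuitionistic first-order logic when □ and ◇ are read as quantifiers. It extends intuitionistic propositional logic with necessitation and five axioms:

$$\Box(A\to B)\to\Box A\to\Box B\qquad\qquad \Box(A\to B)\to\Diamond A\to\Diamond B$$

$$\Diamond(A+B)\to\Diamond A+\Diamond B\qquad \Diamond0\to0\qquad \mathsf{FS}:(\Diamond A\to\Box B)\to\Box(A\to B).$$

The logic CK keeps only the first two. Simpson gave IK and its extensions natural deduction systems in which each formula is labelled by a world. The system for IS5 has since served as a language for distributed programming [14].

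The labels stand in the way of a categorical semantics. A labelled proof can use hypotheses spread over a tree of worlds, and can move up and down that tree. A category with two endofunctors offers no evident meaning for such a proof. Indeed, Kavvos's survey [10] counts both a categorical semantics and the rejection of the third and fourth axioms among the common features of the constructive logics, and treats Simpson's logics as a separate tradition. To our knowledge, two questions have remained unanswered:

1. Which categories have Simpson's calculus as their language? In particular, can equality of labelled proofs be axiomatized by finitely many equations without labels?
2. Does the agreement between IK and first-order logic extend from provability to proofs and their categorical models?

Our answer to the first question rests on an algebraic reading of FS. This axiom makes $\Box(A\to B)$ an algebra for the reader monad $\Diamond A\to(-)$. The two algebra laws, two functor laws and three compatibility laws generate every equation between labelled proofs (Theorem 10). For the second question, we show that every small category satisfying these laws embeds in a first-order model (Theorem 12), and that the standard translation is full and faithful (Theorem 13). The main tool is a canonical model in which both truth at a world and accessibility between worlds carry evidence.

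## 2 Overview of IK and its labelled lambda calculus

This section fixes notation for Simpson's systems [20] and their first-order semantics [19].

### 2.1 The logic IK and its extensions

Formulas, which we also call types, are given by

$$A,B::=p\mid1\mid0\mid A\times B\mid A+B\mid A\to B\mid\Box A\mid\Diamond A.$$

Throughout, $L$ is one of six logics, each determined by its *frame conditions*.

| IK | IT | IKB | IK4 | IS4 | IS5 |
|---|---|---|---|---|---|
| none | reflexive | symmetric | transitive | preorder | equivalence |

### 2.2 Syntax and semantics of $\lambda_L$

*Syntax.* A context Γ is a finite rooted tree of labels together with finitely many hypotheses $a:A@x$, where $x$ is a node. We write $x\lhd y$ when $y$ is a child of $x$, and $\Gamma,x\lhd y$ for the extension of Γ by a fresh leaf. Accessibility $xRy$ is the closure of $\lhd$ under the frame conditions of $L$.

The judgment $\Gamma\vdash t:A@x$ has the usual rules for $1,\times,\to,0,+$. Each rule operates at a single label, except that the conclusion and branches of an elimination of $0$ or $+$ may be at any node of Γ. The modal rules are as follows, where $z$ is a node of Γ:

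$$\frac{\Gamma,x\lhd y\vdash t:A@y}{\Gamma\vdash\mathsf{box}\,y.t:\Box A@x}\qquad\frac{\Gamma\vdash t:\Box A@x\quad xRy}{\Gamma\vdash t\cdot y:A@y}\qquad\frac{\Gamma\vdash t:A@y\quad xRy}{\Gamma\vdash\mathsf{dia}(y,t):\Diamond A@x}$$

$$\frac{\Gamma\vdash t:\Diamond A@x\qquad\Gamma,x\lhd y,a:A@y\vdash u:C@z}{\Gamma\vdash\mathsf{let\ dia}(y,a)=t\ \mathsf{in}\ u:C@z}$$

Terms carry all type and label annotations, which we leave implicit. A substitution replaces hypotheses by terms, and labels by labels so that tree edges go to accessible pairs.

*Equations.* The equational theory consists of the βη-laws for the propositional connectives, with the full η-laws for $0$ and $+$, and

$$(\mathsf{box}\,y.t)\cdot y'=t[y'/y]\qquad\qquad t=\mathsf{box}\,y.\,t\cdot y$$

$$(\mathsf{let\ dia}(y,a)=\mathsf{dia}(y',t)\ \mathsf{in}\ u)=u[y'/y,t/a]$$

$$u[t/d]=(\mathsf{let\ dia}(y,a)=t\ \mathsf{in}\ u[\mathsf{dia}(y,a)/d]).$$

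Let $\mathrm{Tm}(\Gamma)_x(A)$ be the set of terms $\Gamma\vdash t:A@x$ modulo these equations. For $X=\mathrm{Tm}$ and all nodes $x,z$ of Γ, the following maps are bijections:

$$\begin{array}{lll}
(\to)&X(\Gamma)_x(A\to B)\longrightarrow X(\Gamma,a:A@x)_x(B)&f\mapsto f\,a\\
(\Box)&X(\Gamma)_x(\Box B)\longrightarrow X(\Gamma,x\lhd y)_y(B)&v\mapsto v\cdot y\\
(\Diamond)&X(\Gamma,d:\Diamond A@x)_z(C)\longrightarrow X(\Gamma,x\lhd y,a:A@y)_z(C)&u\mapsto u[\mathsf{dia}(y,a)/d]\\
(+)&X(\Gamma,s:\textstyle\sum_iA_i@x)_z(C)\longrightarrow\prod_iX(\Gamma,a:A_i@x)_z(C)&u\mapsto(u[\mathsf{in}_i\,a/s])_i
\end{array}$$

The sum in $(+)$ has zero or two summands. The inverses are given by λ, box, let, and the eliminations of $0$ and $+$.

The category $\Lambda_L$ has formulas as objects. Its morphisms $A\to B$ are the elements of $\mathrm{Tm}(a:A@x)_x(B)$, where the context has one node. This is the category we wish to characterize.

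*Semantics.* A *hyperdoctrine* consists of a category $\mathcal E$ with finite limits and a contravariant pseudofunctor $\mathcal P$ from $\mathcal E$ to bicartesian closed categories. Each reindexing functor $h^*$ must have adjoints $\exists_h\dashv h^*\dashv\forall_h$ satisfying the Beck–Chevalley condition for pullbacks. Hyperdoctrines soundly interpret first-order natural deduction modulo βη [19].

A *first-order model* of $L$ is a hyperdoctrine with a relation $\langle\partial_0,\partial_1\rangle:R\rightarrowtail W\times W$ in $\mathcal E$ satisfying the frame conditions. On $\mathcal P(W)$ we put

$$\Box=\forall_{\partial_0}\partial_1^*\qquad\qquad\Diamond=\exists_{\partial_0}\partial_1^*.$$

A tree $T$ determines an object $W^T$ of tuples related along its edges, and terms over $T$ denote morphisms of $\mathcal P(W^T)$. Adding a leaf amounts to pulling back $\partial_0$. Thus $(\Box)$ and $(\Diamond)$ hold by the adjunctions and Beck–Chevalley, while $(\to)$ and $(+)$ hold in each fibre.

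## 3 The categories for IK and its extensions

We describe morphisms of a bicartesian closed category using its internal lambda calculus. Given an endofunctor □ that preserves finite products, write $A\Rightarrow B$ for $\Box(A\to B)$. Applying □ to identity and composition gives

$$\mathsf{id}:A\Rightarrow A\qquad\qquad\circ:(B\Rightarrow C)\times(A\Rightarrow B)\to(A\Rightarrow C).$$

Likewise, each morphism $k:A\to B$ gives a constant $\ulcorner k\urcorner:A\Rightarrow B$.

**Definition 1 (Fischer Servi category).** A *Fischer Servi category*, or *IK-category*, is a bicartesian closed category with a finite-product-preserving endofunctor □, an operation ◇ on objects, and families of morphisms

$$\star:(A\Rightarrow B)\times\Diamond A\to\Diamond B\qquad\qquad\delta:(\Diamond A\to(A\Rightarrow B))\to(A\Rightarrow B)$$

that satisfy the following equations at all types:

$$\begin{array}{ll}
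\text{(D1)}&\mathsf{id}\star d=d\\
\text{(D2)}&(g\circ f)\star d=g\star(f\star d)\\
\text{(F1)}&\delta(\lambda d.\,f)=f\\
\text{(F2)}&\delta(\lambda d.\,\delta(k\,d))=\delta(\lambda d.\,k\,d\,d)\\
\text{(F3)}&g\circ\delta h=\delta(\lambda d.\,g\circ h\,d)\\
\text{(F4)}&\delta h\circ f=\delta(\lambda d.\,h(f\star d)\circ f)\\
\text{(F5)}&\delta h\star d=h\,d\star d
\end{array}$$

Here $d,f,g,h,k$ are variables. By (D1) and (D2), the assignment $\Diamond k=\ulcorner k\urcorner\star(-)$ makes ◇ a functor. We require this functor to preserve finite coproducts.

Equations (F1) and (F2) are the laws of an algebra for the reader monad. The axiom FS is witnessed by

$$\mathsf{fs}\,k=\delta(\lambda d.\,\mathsf K(k\,d)),\qquad\text{where }\mathsf K=\Box(b\mapsto\lambda a.\,b):\Box B\to(A\Rightarrow B).$$

*Extensions.* We use three more abbreviations:

$$\mathsf{act}=\Box(f\mapsto\lambda d.\,f\star d)\qquad\mathsf{ev}=\Box(d\mapsto\lambda f.\,f\star d)\qquad\mathsf{at}=\Box(d\mapsto\lambda h.\,h\,d).$$

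**Definition 2 ($L$-category).** An *IT-category* is an IK-category with natural transformations $\mathsf{run}:\Box A\to A$ and $\mathsf{ret}:A\to\Diamond A$ such that

$$\mathsf{ret}(\mathsf{run}\,f\,a)=f\star\mathsf{ret}\,a\qquad\mathsf{run}(\delta h)\,a=\mathsf{run}(h(\mathsf{ret}\,a))\,a.\tag{T}$$

An *IK4-category* is an IK-category with a coassociative natural transformation $\mathsf{dup}:\Box A\to\Box\Box A$ and an associative natural transformation $\mathsf{join}:\Diamond\Diamond A\to\Diamond A$ such that

$$\begin{aligned}\mathsf{join}(\mathsf{act}(\mathsf{dup}\,f)\star d)&=f\star\mathsf{join}\,d\\ \mathsf{dup}(\delta h)&=(\Box\delta)(\mathsf{fs}(\lambda d.\,\mathsf{dup}(h(\mathsf{join}\,d)))).\end{aligned}\tag{4}$$

An *IKB-category* is an IK-category with an adjunction $\Diamond\dashv\Box$, whose unit $\mathsf{up}$ and counit $\mathsf{down}$ satisfy

$$\begin{aligned}\mathsf{fs}(\lambda d.\,\mathsf{up}(\mathsf{down}\,d\,a))&=\mathsf{ev}(\mathsf{up}\,a)\\ \mathsf{down}((\Diamond\delta)\,d)\,a&=\mathsf{down}(\mathsf{at}(\mathsf{up}\,a)\star d)\,a.\end{aligned}\tag{B}$$

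An *IS4-category* is an IT- and IK4-category in which $(\Box,\mathsf{run},\mathsf{dup})$ is a comonad and $(\Diamond,\mathsf{ret},\mathsf{join})$ is a monad. An *IS5-category* is an IS4- and IKB-category in which, for $d:\Diamond1$,

$$\mathsf{down}(\mathsf K(\mathsf{dup}\,v)\star d)=\mathsf{run}\,v\qquad\mathsf{join}(\mathsf K(\mathsf{up}\,a)\star d)=\mathsf{ret}\,a.\tag{S}$$

**Proposition 3 (Labelled and first-order models).** *The category $\Lambda_L$ is an $L$-category. So is $\mathcal P(W)$ in every first-order model of $L$.*

*Proof.* By $(\to)$, $(\Box)$ and $(\Diamond)$, the following *characteristic equations* define the operations of $L$ uniquely. The operations are applied at $x$, and $x\lhd y\lhd z$.

$$\begin{array}{ll}
((\Box k)\,v)\cdot y=k(v\cdot y)&f\star\mathsf{dia}(y,a)=\mathsf{dia}(y,(f\cdot y)\,a)\\
((\delta h)\cdot y)\,a=((h\ \mathsf{dia}(y,a))\cdot y)\,a&\\
\mathsf{run}\,v=v\cdot x&\mathsf{ret}\,a=\mathsf{dia}(x,a)\\
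(\mathsf{dup}\,v)\cdot y\cdot z=v\cdot z&\mathsf{join}\ \mathsf{dia}(y,\mathsf{dia}(z,a))=\mathsf{dia}(z,a)\\
(\mathsf{up}\,a)\cdot y=\mathsf{dia}(x,a)&\mathsf{down}\ \mathsf{dia}(y,v)=v\cdot x
\end{array}$$

By substitution, they hold for all accessible labels. The functor □ preserves products by $(\Box)$, and ◇ preserves coproducts by $(\Diamond)$ and $(+)$.

To check an equation, replace its free variables of diamond type by introductions, and eliminate a result of box or function type with fresh arguments. For example, put $d=\mathsf{dia}(y,a)$. Both sides of (F2) become $((k\,d\,d)\cdot y)\,a$. Both sides of (F4) become $((h\ \mathsf{dia}(y,b))\cdot y)\,b$, where $b=(f\cdot y)\,a$. Both sides of (F5) become $\mathsf{dia}(y,((h\,d)\cdot y)\,a)$. The remaining equations, including naturality and the monad, comonad and triangle laws, reduce to identities by the same unfolding.

The argument uses only products, substitution and the four bijections, so it applies to $\mathcal P(W)$ as well. ∎

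**Example 4 (Naturality is not enough).** On sets, let $\Box A=A$ and $\Diamond A=\{0,1\}\times A$, with $f\star(i,a)=(i,f\,a)$ and $\delta h=\lambda a.\,h\,(0,a)\,a$. This interprets every axiom of IK naturally and satisfies all of Definition 1 except (F5). Hence (F5) is independent of the other laws.

## 4 Proof-relevant canonical models

Fix a small $L$-category $\mathcal C$. Our task in this section is to interpret labelled terms in $\mathcal C$. In the usual canonical model of IK, worlds are prime theories, and $G$ is accessible from $F$ when $\Box^{-1}F\subseteq G\subseteq\Diamond^{-1}F$. We drop primeness, replace theories by functors, and replace the two inclusions by maps.

*Worlds.* A *world* is a functor $F:\mathcal C\to\mathbf{Set}$ that preserves finite products. Morphisms of worlds are natural transformations. Every term of the internal language of $\mathcal C$ acts on the elements of a world. This action respects the equations of $\mathcal C$ and commutes with morphisms of worlds.

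If $F$ is a world, so are $F\Box=F\circ\Box$ and

$$F[a:A]=F(A\to-).$$

The latter receives $F$ as the constant functions and has the identity as a distinguished element $a$. It is the free extension of $F$ by an element, as in Lambek's functional completeness [12]. Given $\varphi:F\to G$ and $a'\in G(A)$, the unique extension of φ that sends $a$ to $a'$ is $f\mapsto\varphi(f)\,a'$.

*Edges.* An *edge* $F\rightsquigarrow G$ consists of a morphism of worlds $\varepsilon:F\Box\to G$ and functions $\eta:G(A)\to F(\Diamond A)$ such that

$$\eta(\varepsilon(f)\,a)=f\star\eta a\tag{E1}$$

$$\varepsilon(\delta h)\,a=\varepsilon(h(\eta a))\,a\tag{E2}$$

for all $a\in G(A)$, $f\in F(A\Rightarrow B)$ and $h\in F(\Diamond A\to(A\Rightarrow B))$. Taking $f=\ulcorner k\urcorner$ shows that η is natural. From (E2) and naturality of ε we get

$$\varepsilon(\mathsf{fs}\,k)\,a=\varepsilon(k(\eta a)).\tag{E3}$$

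A morphism of edges is a pair of morphisms of worlds that commute with ε and η.

**Lemma 5 (Generic edge).** *For every world $F$ and object $A$, the maps*

$$\varepsilon(p)=\mathsf{fs}\,p\qquad\qquad\eta(g)=\lambda d.\,g\star d$$

*form an edge $F[d:\Diamond A]\rightsquigarrow(F\Box)[a:A]$ with the following properties.*

1. *$\eta a=d$, and ε restricts on constants to the canonical map $F\Box\to(F\Box)[a:A]$.*
2. *Let $(\varepsilon',\eta'):F'\rightsquigarrow G'$ be an edge, let $a'\in G'(A)$, and let $\alpha:F[d:\Diamond A]\to F'$ send $d$ to $\eta'a'$. There is a unique β with $\beta a=a'$ such that $(\alpha,\beta)$ is a morphism of edges.*

*Proof.* Write $G=(F\Box)[a:A]$, so that $G(B)=F(A\Rightarrow B)$. By (F3), δ is a morphism to $G$ from the world $H(B)=F(\Diamond A\to(A\Rightarrow B))$. Hence ε is natural.

Let $p\in F(\Diamond A\to(B\Rightarrow C))$ and $g\in G(B)$. In $H$, applying $\lambda d.\,\mathsf K(p\,d)$ to $\lambda d.\,g$ gives $\lambda d.\,p\,d\circ g$. The morphism δ preserves application, and it sends $\lambda d.\,g$ to $g$ by (F1). Application in $G$ therefore satisfies

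$$\varepsilon(p)\,g=\delta(\lambda d.\,p\,d\circ g).\tag{1}$$

By (1), (F5) and (D2),

$$\eta(\varepsilon(p)\,g)=\lambda d.\,(p\,d\circ g)\star d=\lambda d.\,p\,d\star(g\star d).$$

This is $p\star\eta g$ computed in $F[d:\Diamond A]$, which proves (E1).

For (E2), let $h\in F(\Diamond A\to\Diamond B\to(B\Rightarrow C))$. By (F4) and then (F2),

$$\begin{aligned}\delta(\lambda d.\,\delta(h\,d)\circ g)&=\delta(\lambda d.\,\delta(\lambda d'.\,h\,d\,(g\star d')\circ g))\\&=\delta(\lambda d.\,h\,d\,(g\star d)\circ g).\end{aligned}$$

By (1), the first and last expressions are the two sides of (E2).

Property 1 follows from (D1) and (F1). For property 2, let φ be the restriction of α to $F$, so that $\alpha(p)=\varphi(p)(\eta'a')$. Property 1 forces $\beta(g)=\varepsilon'(\varphi g)\,a'$. With this definition, (E3) and (E1) give

$$\beta(\varepsilon p)=\varepsilon'(\mathsf{fs}(\varphi p))\,a'=\varepsilon'(\alpha p),\qquad\alpha(\eta g)=\varphi g\star\eta'a'=\eta'(\beta g).\qquad∎$$

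*Frame conditions.* For edges $e=(\varepsilon,\eta):F\rightsquigarrow G$ and $e'=(\varepsilon',\eta'):G\rightsquigarrow H$, define the following pairs of composite maps, whenever $L$ provides the operations:

$$1=(\mathsf{run},\mathsf{ret})\qquad e;e'=(\varepsilon'\,\varepsilon\,\mathsf{dup},\ \mathsf{join}\,\eta\,\eta')\qquad e^\dagger=(\mathsf{down}\,\eta,\ \varepsilon\,\mathsf{up}).$$

**Lemma 6 (Operations on edges).** *These pairs are edges $F\rightsquigarrow F$, $F\rightsquigarrow H$ and $G\rightsquigarrow F$. Composition is associative, and $e^{\dagger\dagger}=e$. Worlds and edges form a category for IS4 and a groupoid for IS5.*

*Proof.* Each first component is natural. For $1$, the edge laws are the equations (T).

For $e;e'$, use (E1) for $e'$, then (E1) for $e$, and then (4):

$$\begin{aligned}\mathsf{join}\,\eta\eta'(\varepsilon'\varepsilon(\mathsf{dup}\,f)\,a)&=\mathsf{join}\,\eta(\varepsilon(\mathsf{dup}\,f)\star\eta'a)\\&=\mathsf{join}(\mathsf{act}(\mathsf{dup}\,f)\star\eta\eta'a)=f\star\mathsf{join}\,\eta\eta'a.\end{aligned}$$

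Next put $k=\lambda d.\,\mathsf{dup}(h(\mathsf{join}\,d))$. By (4), (E2) for $e'$ and (E3) for $e$,

$$\varepsilon'\varepsilon(\mathsf{dup}(\delta h))\,a=\varepsilon'(\delta(\varepsilon(\mathsf{fs}\,k)))\,a=\varepsilon'(\varepsilon(\mathsf{fs}\,k)(\eta'a))\,a=\varepsilon'\varepsilon(k(\eta\eta'a))\,a.$$

These are the two edge laws for $e;e'$.

For $e^\dagger$, the first law follows from (E3) and (B):

$$\varepsilon(\mathsf{up}(\mathsf{down}(\eta f)\,a))=\varepsilon(\mathsf{ev}(\mathsf{up}\,a))\,f=f\star\varepsilon(\mathsf{up}\,a).$$

The second follows from naturality of η, (B) and (E1):

$$\mathsf{down}(\eta(\delta h))\,a=\mathsf{down}(\mathsf{at}(\mathsf{up}\,a)\star\eta h)\,a=\mathsf{down}(\eta(h(\varepsilon(\mathsf{up}\,a))))\,a.$$

By naturality of ε and η, the associativity, unit and involution laws reduce respectively to the (co)associativity, (co)unit and triangle laws of Definition 2.

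Finally, (E1) gives $\eta\varepsilon(v)=\mathsf K\,v\star\eta()$, where $()\in G(1)$. The equations (S) then say that $e;e^\dagger=1$. A category in which every arrow has a right inverse is a groupoid. ∎

*Systems.* A *system* $M$ on a tree assigns a world $M_x$ to each node and an edge $M_x\rightsquigarrow M_y$ to each $x\lhd y$. A morphism of systems is a family of morphisms of worlds that commute with these edges.

**Lemma 7 (Closure).** *A system extends uniquely to a family of edges $(\varepsilon_{xy},\eta_{xy})$, indexed by the accessible pairs $xRy$, that respects whichever of $1$, $;$ and $\dagger$ are present. Morphisms of systems commute with all these edges.*

*Proof.* For IK there is nothing to show. In the other five cases, the closure of a tree is respectively the free reflexive graph, graph with involution, semicategory, category or groupoid on it, because reduced paths in a tree are unique. Apply Lemma 6. The additional edges are composites of operations that morphisms preserve. ∎

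Suppose that σ maps the nodes of one tree to those of another, and sends tree edges to accessible pairs. A system $M$ on the second tree then restricts to a system $\sigma^*M$ on the first. By uniqueness in Lemma 7, its edge at any accessible pair $(x,y)$ is the edge of $M$ at $(\sigma x,\sigma y)$.

Now allow the hypotheses of a context to be typed by objects of $\mathcal C$. Systems on a fixed tree are the algebras of a many-sorted equational theory, with one sort for each node and object. Hence there is a *free system* $M(\Gamma)$ on the tree of Γ, with a generator $a\in M(\Gamma)_x(A)$ for each hypothesis $a:A@x$.

A *context morphism* $\Gamma\to\Delta$ consists of a map σ as above and a morphism $M(\Gamma)\to\sigma^*M(\Delta)$. The latter amounts to choosing an element for each hypothesis, and we write its action as substitution. Contexts and context morphisms form a small category $\mathcal K$.

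**Proposition 8 (Free systems satisfy the rules).** *The maps $(\to)$, $(\Box)$, $(\Diamond)$ and $(+)$ are bijections for $X=M$, when $v\cdot y$ is read as $\varepsilon_{xy}v$ and $\mathsf{dia}(y,a)$ as $\eta_{xy}a$.*

*Proof.* We first describe the effect of adding a leaf. Suppose that $(\to)$ holds for Δ. Let $p$ be a node of Δ and put $F=M(\Delta)_p$, so that $M(\Delta,d:\Diamond B@p)_p\cong F[d:\Diamond B]$. We claim:

> $(\ast)$ The system $M(\Delta,p\lhd y,b:B@y)$ is $M(\Delta,d:\Diamond B@p)$ extended by the generic edge $F[d:\Diamond B]\rightsquigarrow(F\Box)[b:B]$.

To check freeness, take a system on the larger tree, with values for the hypotheses of Δ and a value $b'$ for $b$. A morphism into it must send $d=\eta b$ to $\eta b'$. This determines a unique morphism on the tree of Δ, and Lemma 5 extends it uniquely to $y$. So $(\ast)$ holds. It gives $(\Diamond)$ for Δ, and taking $B=1$ gives $(\Box)$ for Δ.

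It remains to prove $(\to)$ and $(+)$, which we do by induction on the number of nodes of Γ. If there is one node, $M(\Gamma)$ is the world $\mathcal C(\prod\Gamma,-)$. Both claims then hold because $\mathcal C$ is bicartesian closed.

Otherwise, choose a leaf $y$ with parent $p$. Worlds preserve products, so we may combine the hypotheses at $y$ and write $\Gamma=(\Delta,p\lhd y,b:B@y)$. By induction, $(\ast)$ applies to every context on the tree of Δ.

Consider $(\to)$. If $x\ne y$, then $(\ast)$ identifies it with $(\to)$ for $(\Delta,d:\Diamond B@p)$. If $x=y$, put $G=M(\Delta)_p\Box$. Then $(\ast)$ identifies the map with the canonical isomorphism from $G[b:B][a:A]$ to $G[(b,a):B\times A]$.

For $(+)$, we must show that the functor $A\mapsto M(\Gamma,a:A@x)_z(C)$ takes finite coproducts to products. By $(\ast)$, it is naturally isomorphic to one of the following.

| | $z\ne y$ | $z=y$ |
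|---|---|---|
| $x\ne y$ | $M(\Delta,d:\Diamond B@p,a:A@x)_z(C)$ | $M(\Delta,a:A@x)_p(B\Rightarrow C)$ |
| $x=y$ | $M(\Delta,d:\Diamond(B\times A)@p)_z(C)$ | $M(\Delta)_p(B\times A\Rightarrow C)$ |

Naturality at the lower left uses naturality of η. The upper row has the required property by induction. So does the lower left entry, since $\Diamond(B\times-)$ preserves finite coproducts. The lower right entry has it because □ and worlds preserve finite products. ∎

An *$L$-functor* is a functor that strictly preserves the chosen structure of an $L$-category.

**Theorem 9 (Soundness).** *Every assignment of objects of $\mathcal C$ to atoms extends to an interpretation $[\![t]\!]\in M(\Gamma)_x(A)$ of terms $\Gamma\vdash t:A@x$ that respects βη. On one-node contexts, this interpretation is an $L$-functor $\Lambda_L\to\mathcal C$.*

*Proof.* We leave the interpretation of types implicit. Interpret variables by generators. Interpret unit, pairs, projections, application and injections by the operations of worlds. Put

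$$[\![t\cdot y]\!]=\varepsilon_{xy}[\![t]\!]\qquad\qquad[\![\mathsf{dia}(y,t)]\!]=\eta_{xy}[\![t]\!].$$

Interpret λ and box by the inverses of $(\to)$ and $(\Box)$. For an elimination of ◇, $+$ or $0$, apply the inverse of $(\Diamond)$ or $(+)$ to the branches, and substitute the value of the major premise for $d$ or $s$.

Context morphisms commute with the operations of worlds, and with $\varepsilon_{xy}$ and $\eta_{xy}$ by Lemma 7. When extended by the identity on fresh labels and hypotheses, they therefore commute with the four bijections and with their inverses. By induction on terms, first for renamings and then in general, the interpretation commutes with substitution.

The product laws hold in every world. Each remaining β- or η-law is a substitution instance of the statement that one of the four maps cancels its inverse. So all equations are respected.

On a one-node context we have $M(a:A@x)_x=\mathcal C(A,-)$, and the propositional constructs receive their usual meaning. The modal operations of $\mathcal C$ satisfy the characteristic equations in every system. For $\Box k$ this is naturality of ε, for ⋆ and δ it is (E1) and (E2), and for the rest it is Lemma 7. By Proposition 8, those equations have unique solutions in free systems. Hence each modal operation of $\Lambda_L$ is sent to the corresponding operation of $\mathcal C$. ∎

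## 5 Coherence, representation and translation results

Let $\mathcal F_L$ be the free $L$-category on the atoms. Its objects are formulas. Its morphisms are Hilbert-style proofs, generated by:

- the bicartesian closed combinators and the rule taking $k$ to $\Box k$;
- the operations of Definitions 1 and 2;
- inverses to the product comparison maps of □ and the coproduct comparison maps of ◇.

They are identified by finitely many equation schemes, none of which mentions a label.

**Theorem 10 (Coherence).** *The canonical $L$-functor $J:\mathcal F_L\to\Lambda_L$ is an isomorphism.*

*Proof.* The functor $J$ exists by Proposition 3. Theorem 9 with $\mathcal C=\mathcal F_L$ gives an $L$-functor $I:\Lambda_L\to\mathcal F_L$ that fixes the atoms. By freeness, $IJ$ is the identity.

For the other composite, make $\mathrm{Tm}(\Gamma)$ a system over $\mathcal F_L$. A morphism $k$ acts by substitution into $Jk$, and the edges are

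$$\varepsilon_{xy}t=t\cdot y\qquad\qquad\eta_{xy}t=\mathsf{dia}(y,t).$$

The characteristic equations show that these are edges. They also show that the closure of Lemma 7 is given by the same formulas.

Let $\theta_\Gamma:M(\Gamma)\to\mathrm{Tm}(\Gamma)$ be the morphism that sends generators to variables. For a context morphism ρ, let $\theta\rho$ be the syntactic substitution obtained by applying θ to its elements. Then $\theta(m[\rho])=(\theta m)[\theta\rho]$, since both sides are morphisms of systems that agree on generators.

It follows that θ commutes with the four bijections, and hence with their inverses. By induction on terms, $\theta[\![t]\!]=t$. On one-node contexts θ is $J$, so $JI$ is the identity. ∎

**Corollary 11 (Categorical completeness).** *Two terms $\Gamma\vdash t,u:A@x$ are βη-equal if and only if they have the same interpretation in every small $L$-category, under every assignment to atoms.*

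*Proof.* One direction is Theorem 9. For the other, interpret in $\mathcal F_L$ and apply θ. ∎

Coherence concerns the free category. The next theorem shows that arbitrary $L$-categories also have a first-order reading.

**Theorem 12 (Representation).** *For every small $L$-category $\mathcal C$, there are a first-order model of $L$ and a full and faithful functor $Y:\mathcal C\to\mathcal P(W)$ that preserves the $L$-category structure up to isomorphism.*

*Proof.* Let $\mathcal E=[\mathcal K,\mathbf{Set}]$. Let $W(\Gamma)$ be the set of nodes of Γ, and $R(\Gamma)$ its set of accessible pairs. The frame conditions hold pointwise. Define $YA\in\mathcal E/W$ to have the fibre $M(\Gamma)_x(A)$ over $x\in W(\Gamma)$.

Let $Z=\mathcal K(\Gamma,-)$, mapped to $W$ by a node $x$. From the definition of context morphisms:

- $Z\times_WYA$ is represented by $(\Gamma,a:A@x)$;
- $Z\times_WR$, formed along $\partial_0$, is represented by $(\Gamma,x\lhd y)$;
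- $Z\times_W\Sigma_{\partial_0}\partial_1^*YA$ is represented by $(\Gamma,x\lhd y,a:A@y)$.

The object $YA$ itself is represented by the one-node context $(a:A@x)$. By the Yoneda lemma, maps $YA\to YB$ over $W$ are elements of $M(a:A@x)_x(B)=\mathcal C(A,B)$. Thus $Y$ is full and faithful.

The functor $Y$ preserves finite products. By the first two representations, the comparison maps

$$Y(A\to B)\longrightarrow(YA\to YB)\qquad\qquad Y\Box A\longrightarrow\Pi_{\partial_0}\partial_1^*YA$$

have the components $(\to)$ and $(\Box)$. They are therefore invertible.

To obtain coproducts and diamonds, we pass to subcategories of the slices of $\mathcal E$. Let $\mathcal S$ consist of the following maps over $W$, the last of which is given by η:

$$0\to Y0\qquad YA+YB\to Y(A+B)\qquad\Sigma_{\partial_0}\partial_1^*YA\to Y\Diamond A.$$

Call $P\in\mathcal E/X$ *local* if, for every span $X\leftarrow Z\to W$ and every $U\to V$ in $\mathcal S$, the induced map

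$$(\mathcal E/X)(Z\times_WV,P)\longrightarrow(\mathcal E/X)(Z\times_WU,P)\tag{2}$$

is a bijection. Let $\mathcal P(X)$ be the full subcategory of local objects.

Pullback preserves colimits in $\mathcal E$, so it suffices to test (2) on representable $Z$. Thus $\mathcal P(X)$ consists of the objects orthogonal to a set of maps in a locally presentable category. Such a subcategory is reflective [2, Chapter 1]. In particular, it is closed under limits and has coproducts.

For $h:X\to X'$, the functor $h^*$ preserves local objects by definition. So does $\Pi_h$: by adjunction, the test for $\Pi_hP$ at $Z$ is the test for $P$ at $X\times_{X'}Z$. An exponential with codomain $P$ has the form $\Pi_qq^*P$, and so is local when $P$ is.

Consequently $\mathcal P(X)$ is bicartesian closed, and $h^*$ preserves its products and exponentials. The functor $h^*$ has the right adjoint $\Pi_h$, so it preserves coproducts too. Its left adjoint is $\Sigma_h$ followed by reflection. Beck–Chevalley for the right adjoints is inherited from $\mathcal E$, and it follows for the left adjoints by transposition. We have a first-order model.

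Each $YB$ is local. Indeed, for representable $Z$, a span $W\leftarrow Z\to W$ is a pair of nodes $z,x$, and (2) is the map $(+)$ or $(\Diamond)$ of Proposition 8. Taking the identity span, we see that each map in $\mathcal S$ exhibits its codomain as the reflection of its domain. Hence $Y:\mathcal C\to\mathcal P(W)$ preserves finite coproducts, and $\Diamond YA\cong Y\Diamond A$.

Under these isomorphisms, box elimination is $\varepsilon_{xy}$ and diamond introduction is $\eta_{xy}$. The images of the operations of $\mathcal C$ therefore satisfy the characteristic equations, as in Theorem 9. By uniqueness, they are the operations of $\mathcal P(W)$. ∎

Conversely, a full and faithful functor reflects equations and isomorphisms. So the laws of Definitions 1 and 2 are necessary as well as sufficient for such an embedding.

*The standard translation.* Now take $L=\mathrm{IK}$. Consider intuitionistic first-order logic with a binary predicate $R$, a unary predicate for each atom, and no function symbols. Its proofs are taken modulo βη, with the full η-laws for $0$, $+$ and $\exists$. The translation $A^*(x)$ sends $p$ to $p(x)$, commutes with the propositional connectives, and has

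$$(\Box A)^*(x)=\forall y.\,R(x,y)\to A^*(y)\qquad(\Diamond A)^*(x)=\exists y.\,R(x,y)\times A^*(y).$$

The context $\Gamma^*$ has the nodes of Γ as its individual variables. It contains the translated hypotheses and a hypothesis $r_{xy}:R(x,y)$ for each $x\lhd y$. Each modal rule translates to a quantifier rule combined with a rule for → or ×. For example, $(t\cdot y)^*=t^*\,y\,r_{xy}$. The translation respects βη.

**Theorem 13 (Full and faithful translation).** *For all formulas $A$ and $B$, the map $t\mapsto t^*$ is a bijection from $\Lambda_{\mathrm{IK}}(A,B)$ to the βη-classes of first-order proofs of $B^*(x)$ from $A^*(x)$ in the variable $x$.*

*Proof.* For injectivity, apply Theorem 12 to $\Lambda_{\mathrm{IK}}$. Interpret each predicate $p$ by $Yp$, and the predicate $R$ by $\exists_i1$, where $i=\langle\partial_0,\partial_1\rangle$. In any hyperdoctrine there are canonical isomorphisms

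$$(\exists_i1\to Q)\cong\forall_i\,i^*Q\qquad\qquad\exists_i1\times Q\cong\exists_i\,i^*Q.$$

They identify the translated modalities and their rules with those of $\mathcal P(W)$. Interpreting $t^*$ thus gives a structure-preserving functor that agrees with $Y$ on atoms. By Theorem 10 and induction on the generating morphisms, it is isomorphic to $Y$, which is faithful.

For surjectivity, we use the fact that every first-order proof equals a *long normal* one, by normalization with permutative conversions followed by η-expansion [16]. These proofs are described together with the *neutral* ones:

- A neutral proof is a hypothesis followed by eliminations of ×, → and ∀, with long normal arguments.
- A long normal proof of a formula built by $1$, ×, → or ∀ is an introduction with long normal premises.
- Any other long normal proof is an introduction with long normal premises, a neutral proof of an atom, or an elimination of $0$, $+$ or ∃ with a neutral major premise and long normal branches.

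A hypothesis of $R(x,y)\times A^*(y)$ bound by an ∃-elimination occurs in such a proof only under projections. We treat those projections as two hypotheses.

Call Γ *inconsistent* if it has a labelled term of type $0$. In that case, any two proofs of the same formula in $\Gamma^*$ are equal. We prove three claims by simultaneous induction on proofs in contexts of the form $\Gamma^*$.

1. A neutral proof is some $r_{xy}$, or equals $t^*\,y$ for a term $t$ of box type, or equals $t^*$ for some term $t$.
2. A long normal proof of $C^*(x)$ equals $t^*$ for some $\Gamma\vdash t:C@x$.
3. If $v$ is a long normal proof of $R(x,y)$, then either Γ is inconsistent, or $x\lhd y$ and $v=r_{xy}$.

In claim 1, the only case that does not directly match a labelled rule is $t^*\,y\,v$. By claim 3, this equals either $(t\cdot y)^*$ or the translation of an elimination of $0$.

In claim 2, an introduction for a translated box is a ∀-introduction over an →-introduction. Its body is in the context $(\Gamma,x\lhd y)^*$, so induction applies. An introduction for a translated diamond supplies a node $y$, a proof of $R(x,y)$ and a proof of a translated formula at $y$. By claims 3 and 2, it translates a term $\mathsf{dia}(y,t)$ or an elimination of $0$. In an elimination of $0$, $+$ or ∃, the major premise is a translation by claim 1. The branches then have translated contexts, and the corresponding labelled rule applies. Atoms are covered by claim 1, and propositional introductions are immediate.

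In claim 3, a neutral proof must be $r_{xy}$. Otherwise $v$ is an elimination whose major premise is some $t^*$, by claim 1. Its branch contexts have the same edges between old nodes as Γ. If $x\lhd y$, every branch equals $r_{xy}$, directly or by inconsistency, and so $v=r_{xy}$ by η. If not, every branch context is inconsistent. Eliminating $t$ then shows that Γ is inconsistent.

Claim 2 for a one-node context gives surjectivity. ∎

## 6 Related and further work

*Provability.* Simpson [20] proved that the Hilbert system, the labelled system and the standard translation of IK have the same theorems. Theorems 10 and 13 strengthen these equivalences to bijections on proofs. The leaf removal in Proposition 8 refines his encoding of a tree of assumptions as a formula. The surjectivity argument in Theorem 13 follows his use of first-order normalization.

*Categorical semantics.* Bierman and de Paiva [5], Alechina et al. [3], and Bellin, de Paiva and Ritter [4] model constructive modal logics by a monoidal box and a diamond that is strong relative to it. The operation ⋆ with (D1) and (D2) is a form of their strength. Acclavio, Catta and Straßburger [1] give combinatorial and game semantics for proofs in CK, and Ranalter [17] translates proofs of CK into IK. Clouston [6] and Kavvos [11] model a left adjoint of box, which looks backwards along accessibility. None of these works axiomatizes the equations satisfied by FS.

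Interpreting modalities as quantifiers along a relation in a fibration is established practice; see Hermida [8]. That construction supplies models. Theorem 12 characterizes the small categories that embed in them, using only structure visible at one world.

*Proof-relevant worlds.* Kripke models of lambda calculi go back to Mitchell and Moggi [13]. Kavvos [11] uses product-preserving functors as the proof-relevant counterpart of filters, as we do. Valliappan [21] models lax modalities by treating accessibility as data, with unit and associativity laws for reflexivity and transitivity, and builds complete models from contexts. Lemma 6 runs that correspondence in the other direction, from laws of modalities to laws of accessibility. Theorem 12 combines the representability of context extension, as used by Hofmann [9], with localization at a family of maps, as studied by Rijke, Shulman and Spitters [18].

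*Further work.* We have not treated the other logics of the modal cube or Simpson's general geometric frame conditions. For further Horn conditions, the missing ingredient is a finite set of laws from which Lemma 7 follows, since Proposition 8 does not depend on the frame conditions. We also leave open the decidability of equality in $\mathcal F_L$.

## References

1. M. Acclavio, D. Catta and L. Straßburger. Towards a denotational semantics for proofs in constructive modal logic. arXiv:2104.09115, 2021.
2. J. Adámek and J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.
3. N. Alechina, M. Mendler, V. de Paiva and E. Ritter. Categorical and Kripke semantics for constructive S4 modal logic. *CSL*, 2001.
4. G. Bellin, V. de Paiva and E. Ritter. Extended Curry–Howard correspondence for a basic constructive modal logic. *Methods for Modalities 2*, 2001.
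5. G. Bierman and V. de Paiva. On an intuitionistic modal logic. *Studia Logica* 65, 2000.
6. R. Clouston. Fitch-style modal lambda calculi. *FoSSaCS*, 2018.
7. G. Fischer Servi. Axiomatizations for some intuitionistic modal logics. *Rend. Sem. Mat. Univ. Politec. Torino* 42, 1984.
8. C. Hermida. A categorical outlook on relational modalities and simulations. *Information and Computation* 209, 2011.
9. M. Hofmann. Semantical analysis of higher-order abstract syntax. *LICS*, 1999.
10. G. A. Kavvos. The many worlds of modal λ-calculi: I. arXiv:1605.08106, 2016.
11. G. A. Kavvos. Two-dimensional Kripke semantics II: Stability and completeness. *MFPS*, 2024. arXiv:2406.03578.
12. J. Lambek and P. J. Scott. *Introduction to Higher Order Categorical Logic*. Cambridge University Press, 1986.
13. J. C. Mitchell and E. Moggi. Kripke-style models for typed lambda calculus. *Annals of Pure and Applied Logic* 51, 1991.
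14. T. Murphy VII, K. Crary, R. Harper and F. Pfenning. A symmetric modal lambda calculus for distributed computing. *LICS*, 2004.
15. G. Plotkin and C. Stirling. A framework for intuitionistic modal logics. *TARK*, 1986.
16. D. Prawitz. Ideas and results in proof theory. *Second Scandinavian Logic Symposium*, 1971.
17. K. Ranalter. Embedding constructive K into intuitionistic K. *ENTCS* 262, 2010.
18. E. Rijke, M. Shulman and B. Spitters. Modalities in homotopy type theory. *Logical Methods in Computer Science* 16(1), 2020.
19. R. A. G. Seely. Hyperdoctrines, natural deduction and the Beck condition. *Z. Math. Logik Grundlag. Math.* 29, 1983.
20. A. K. Simpson. *The Proof Theory and Semantics of Intuitionistic Modal Logic*. PhD thesis, University of Edinburgh, 1994.
21. N. Valliappan. Lax modal lambda calculi. *CSL*, 2026. arXiv:2512.10779.
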